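# THE PACKING MEASURE AND THE EXCEPTIONAL POINTS OF THE SLE CURVES

Claude

*Autonomous unpublished manuscript*

Let $0<\kappa<8$ and $d=1+\kappa/8$. We prove that the packing measure of the $\mathrm{SLE}_\kappa$ trace with gauge $r^d(\log\log 1/r)^{1-d}$ is a constant multiple of its natural length. We also compute the Hausdorff dimension of every level set of thick points, of thin points and of fast times.

**Introduction.** Chordal $\mathrm{SLE}_\kappa$, introduced by Schramm [19], is a random curve $\gamma$ from $0$ to $\infty$ in the upper half-plane $\mathbb H$. Throughout, $0<\kappa<8$, which is the range where its trace $\Gamma$ is a fractal. Rohde and Schramm [18] showed that $\dim_H\Gamma\le d:=1+\kappa/8$, and Beffara [1] proved equality.

Much finer results are now known. Lawler and Rezaei [9] constructed the $d$-dimensional Minkowski content of the curve, or *natural length*. We parametrize $\gamma$ by it, and write $\mu$ for the image of Lebesgue measure under $\gamma$. The $d$-dimensional Hausdorff measure of $\Gamma$ vanishes [16]. The exact Hausdorff gauge was found by OpenAI [13], and Zhan [23] identified the resulting measure: for a deterministic $c_H\in(0,\infty)$,

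$$(0.1)\qquad \mathcal H^h(\,\cdot\cap\Gamma)=c_H\,\mu,\qquad h(r)=r^d(\log\log 1/r)^{1-d/2}.$$

Zhan also proved a uniform dimension theorem [24] and the locally uniform bound $\mu(B(x,r))=O(r^d(\log 1/r)^{1-d/2})$ [25]. Holden and Yuan [6] obtained the modulus of continuity and the law of the iterated logarithm, each with an unspecified constant. They gave nonmatching bounds on the dimension of the fast times and conjectured the form of the answer.

We determine the exact packing measure, and we split the curve according to its local behavior and find the dimension of each part. Let

$$\psi(r)=r^d(\log\log 1/r)^{1-d}.$$

The packing premeasure $\mathcal P_0^\psi(A)$ is the limit as $\zeta\to0$ of the supremum of $\sum\psi(2r_i)$ over disjoint closed discs with centers in $A$ and radii $r_i<\zeta$. The packing measure $\mathcal P^\psi(A)$ is the infimum of $\sum\mathcal P_0^\psi(A_n)$ over countable covers of $A$. For $x=\gamma(t)\in\mathbb H$, put

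$$\overline\Delta(x)=\limsup_{r\to0}\frac{\sup\{\mu(U):x\in U,\ \operatorname{diam}U\le r\}}{r^d(\log 1/r)^{1-d/2}},\qquad \underline\Delta(x)=\liminf_{r\to0}\frac{\mu(B(x,r))}{(2r)^d(\log 1/r)^{1-d}},$$

$$V(t)=\limsup_{v\downarrow0}\frac{|\gamma(t+v)-\gamma(t)|}{v^{1/d}(\log 1/v)^{1-1/d}}.$$

THEOREM. *There are deterministic constants $c_P,c_F\in(0,\infty)$ such that, almost surely:*

1. *$\mathcal P^\psi(A\cap\Gamma)=c_P\,\mu(A)$ for every Borel set $A\subset\mathbb C$.*

2. *Simultaneously for all $\lambda\in[0,\infty]$,*

$$\dim_H\{x:\overline\Delta(x)=\lambda\}=d-(c_H\lambda)^{2/(2-d)},$$

$$\dim_H\{x:\underline\Delta(x)=\lambda\}=d-(c_P\lambda)^{-1/(d-1)},$$

$$\dim_H\{t:V(t)=\lambda\}=1-(\lambda/c_F)^{d/(d-1)}.$$

*In each line, the set is empty if the right-hand side is negative, and nonempty otherwise.*

Beffara's value $d$ is the endpoint $\lambda=0$ of the first formula. The constants in the first two formulas are exactly those of the Hausdorff and packing measures. The third formula gives the conjecture of Holden and Yuan for the non-space-filling curves (Corollary 12). The Brownian counterparts of these results are due to Taylor and Tricot [20], Dembo, Peres, Rosen and Zeitouni [3], and Orey and Taylor [14].

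The lower bound in [1] comes from moment estimates that are sharp up to constants. Such estimates are not available here. The probability that a disc is exceptional is known only on a logarithmic scale, and the event depends on every visit of the curve to the disc. We proceed differently, in two steps. First, we show that a rare local event keeps its exponential rate when the curve is forbidden to make long excursions between these visits. Second, we resample the curve between its first and last visits to a disc. A first moment identity then shows that exceptional discs occur almost everywhere along the curve at the expected spacing. From there the dimensions follow by mass transference [2], in the spirit of Jaffard [7].

Section 1 collects the results we use. Sections 2 and 3 carry out the first step, and Section 4 the second. The theorem is proved in Section 5, and Section 6 treats the whole-plane curve. Part 1 of the theorem does not depend on the recent preprints [13, 23–25].

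**1. Preliminaries.** Put $\beta=8/\kappa-1>0$. The letter $\mathcal K$ denotes a compact subset of $\mathbb H$. Constants $c,C$ may change from line to line and may depend on $\kappa$, $\mathcal K$ and parameters fixed beforehand. All $\sigma$-fields are completed.

A *marked domain* is a simply connected domain $D\subsetneq\mathbb C$, with locally connected boundary in the sphere, together with two distinct prime ends $e_1,e_2$. We write $P_D$ for the law of chordal $\mathrm{SLE}_\kappa$ from $e_1$ to $e_2$. Let $\alpha_D(z)$ be the argument of the image of $z$ under a conformal map onto $(\mathbb H,0,\infty)$, and let $S_D=\sin\alpha_D$. This is comparable to the smaller of the harmonic measures of the two sides of $D$, so it satisfies Harnack's inequality.

1.1. *Scores.* Let $\tau(t,r)$ be the time that $\gamma$ needs after $t$ to leave $B(\gamma(t),r)$. With $x=\gamma(t)$, define three *scores*:

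$$\Phi^+(t,r)=\Big(r^{-d}\sup_{x\in U,\ \operatorname{diam}U\le r}\mu(U)\Big)^{2/(2-d)},$$

$$\Phi^-(t,r)=\Big(\frac{r^d}{\mu(B(x,r))}\Big)^{1/(d-1)},\qquad \Phi^f(t,r)=\Big(\frac{r^d}{\tau(t,r)}\Big)^{1/(d-1)}.$$

We write $\Phi$ for any one of them. Natural length is determined locally by the curve, and is multiplied by $|f'|^d$ under a conformal map $f$ [9]. This gives the following properties. In them $\varepsilon<1/4$, and $\pm$ means $+$ for $\Phi^+$ and $-$ for the other two scores.

- **(S1)** $\Phi(t,r)$ depends only on the part of the curve in $\overline B(x,r)$, and is invariant under similarities.
- **(S2)** Let $f$ be conformal on the ambient domain, with $|f'/f'(x)-1|\le\varepsilon$ on $B(x,2r)$. Then $f(\gamma)$ has score at least $(1-C\varepsilon)\Phi(t,r)$ at the corresponding time and at radius $(1\pm\varepsilon)|f'(x)|r$.
- **(S3)** If $t\le t'\le t+\tau(t,\varepsilon r)$, then $\Phi(t',(1\pm\varepsilon)r)\ge(1-C\varepsilon)\Phi(t,r)$.

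1.2. *Known results.* By [9] and [1, Corollary 5], for $A\subset D$ and $r<\operatorname{dist}(z,\partial D)/2$,

$$(1.1)\qquad E_D\,\mu(A)=\int_AG_D,\qquad G_D(z)=c\operatorname{crad}_D(z)^{d-2}S_D(z)^\beta,$$

$$(1.2)\qquad P_D(\gamma\cap B(z,r)\ne\varnothing)\asymp r^{2-d}G_D(z).$$

Here $\operatorname{crad}$ is the conformal radius. Moreover $\mu(\mathbb R)=0$.

We need two cases of the multipoint estimate of Rezaei and Zhan [17, Theorem 1.1]. Let $\xi=\log\gamma$ be the SLE in the strip $\Sigma=\mathbb R\times(0,\pi)$. Its law is invariant under real translations. If $x_1,\dots,x_n$ lie on one boundary line of $\Sigma$, at mutual distances at least $\zeta$, then

$$(1.3)\qquad P(\xi\text{ meets every }B(x_k,s))\le C_{n,\zeta}\,s^{n\beta}.$$

For points $z_1,\dots,z_n\in\mathbb H$, the probability that $\gamma$ meets every $B(z_k,s)$ is at most $C_n\prod(s/l_k)^{2-d}$, where $l_k=\operatorname{dist}(z_k,\{0,z_1,\dots,z_{k-1}\})$. Integrating and using Fatou's lemma, we get for $z\in\mathcal K$ and small $\rho$

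$$(1.4)\qquad E\,\mu(B(z,\rho))^n\le C_n\,\rho^{2-d+nd}.$$

Let $\Lambda_\rho$ be the set of points of $\frac\rho2\mathbb Z^2$ within distance $\rho$ of $\mathcal K$. The discs $B(z,\rho/2)$, $z\in\Lambda_\rho$, cover $\mathcal K$. By (1.4) and Hölder's inequality, for any events $A_z$,

$$(1.5)\qquad E\sum_{z\in\Lambda_\rho}\mu(B(z,\rho))\mathbf 1_{A_z}\le C_n\Big(\rho^d\sum_{z\in\Lambda_\rho}P(A_z)\Big)^{1-1/n}.$$

Next, let $D$ contain the unit disc $\mathbb D$. Let $T$ be the time at which the conformal radius of the remaining domain, seen from $0$, reaches $\varepsilon_0$. Let $\alpha_T$ be the angle of $0$ in that domain. If $\varepsilon_0=\varepsilon_0(\kappa)$ is small enough, then uniformly in $D$,

$$(1.6)\qquad P_D(T<\infty,\ \alpha_T\in dy)\asymp G_D(0)\sin y\,dy.$$

Indeed, under the law weighted by the martingale $G$, the density of the angle converges in ratio to $c\sin^{8/\kappa}y$, uniformly in the starting point [10, Section 2]. Removing the weight gives (1.6).

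Let $\eta$ be the two-sided whole-plane $\mathrm{SLE}_\kappa$ in natural time. It is transient and has stationary increments. Given its past at a fixed time, its future is a chordal SLE in the remaining domain [22]. Holden and Yuan [6, Theorem 1.2] proved that, on any bounded interval,

$$\lim_{\zeta\to0}\ \sup_{0<|t-s|<\zeta}\frac{|\eta(t)-\eta(s)|}{|t-s|^{1/d}(\log 1/|t-s|)^{1-1/d}}=c_1$$

almost surely, with $c_1\in(0,\infty)$ deterministic. By (S2), there is therefore a deterministic $C_1$ such that, almost surely,

$$(1.7)\qquad \limsup_{r\to0}\ \sup_{\gamma(t)\in\mathcal K}\frac{\Phi^f(t,r)}{\log 1/r}\le C_1.$$

Finally, we use three more results.

- *Reversibility* [21, 12]. The time reversal of chordal $\mathrm{SLE}_\kappa$ is a chordal $\mathrm{SLE}_\kappa$.
- *Uniform dimension* [24, Theorem 1.2]. Almost surely, $\dim_H\gamma(A)=d\dim_HA$ for all $A\subset[0,\infty)$.
- *Mass transference* [2, Theorem 2]. Let $0<s<1$ and $r_i\to0$. If almost every point of an open interval $I$ lies in infinitely many intervals $B(t_i,r_i^s)$, then $\mathcal H^s(I\cap\limsup B(t_i,r_i))=\infty$.

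**2. Conditioning at both ends.** Say that a marked domain is *pinned* on an open disc $B\subset D$ if some chord of $B$ is a crosscut of $D$ from $e_1$ to $e_2$. When no disc is named, $B=\mathbb D$.

Suppose that $\gamma$ meets an open disc $B\subset D$. Let $\sigma$ and $\sigma'$ be the infimum and supremum of the times it spends there. We call $\gamma|_{[\sigma,\sigma']}$ the *middle piece* of $B$, and the two remaining parts the *outer pieces*.

LEMMA 1. *Given the outer pieces, the middle piece is a chordal SLE in the component $D_B$ of their complement that contains $B$. This marked domain is pinned on $B$. If $e_1$ is a prime end reached from within $B$, the same holds with $\sigma$ replaced by $0$.*

PROOF. Apply the strong Markov property at $\sigma$. The curve enters $B$ immediately afterwards. Hence $B$ lies in the remaining domain, and the tip is the prime end reached from within $B$ at $\gamma(\sigma)$. Reverse the rest of the curve, apply the same argument at its entrance time into $B$, and reverse again. The two marked prime ends are distinct and both are reached from within $B$, so a chord joins them. For the last assertion, omit the first step. □

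The next lemma says that the distant part of such a domain is hidden behind very few, very small boundary discs. Its proof is a length–area argument.

LEMMA 2. *Suppose that a crosscut of $D$ joins $e_1$ to $e_2$ within $\overline{\mathbb D}$. Let $F:\Sigma\to D$ be conformal, sending the two ends of the strip to $e_1,e_2$. There are absolute constants $c_0,C,L_0$ with the following property. For $L\ge L_0$, put $s_i=L^{-c_02^i}$. Then $\{|F|\ge L\}$ is covered by discs centered on $\partial\Sigma$, comprising at most $C4^i$ discs of radius $5s_i$ for each $i\ge0$.*

PROOF. The Gehring–Hayman theorem for diameters [15, Theorem 4.20] shows that $|F|\le C$ on the middle line of $\Sigma$. By symmetry it suffices to treat the lower half of the strip. Put $\ell=\log L$ and $g=|F'|/(1+|F|)$.

Let $w\in\Sigma$ have height $s\le\pi/2$. Since $\partial D$ meets $\overline{\mathbb D}$, Koebe's theorem gives $s|F'(w)|\le4(1+|F(w)|)$. By the distortion theorem, on $B(w,s/2)$ we have

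$$1+|F|\le C'(1+|F(w)|),\qquad g\ge c\,g(w).$$

Let $m$ be the measure with density $g^2$ on the set $\{1+|F|\le C'(1+L)\}$. A change of variables gives $m(\Sigma)\le C\ell$. If $|F(w)|\le L$, then $s^2g(w)^2\le C\,m(B(w,s/2))$.

Now take a point of $\{|F|\ge L\}$, with real part $x$. Let $y$ be the largest height below $\pi/2$ at which $|F(x+\mathrm iy)|=L$. For $y\le s'<s''\le\pi/2$, the Cauchy–Schwarz inequality and Fubini's theorem give

$$(2.1)\qquad \int_{s'}^{s''}g(x+\mathrm is)\,ds\le C\Big(\log\frac{s''}{s'}\Big)^{1/2}m(B(x,2s''))^{1/2}.$$

The integral from $y$ to $\pi/2$ is at least $\ell-C$, because $g$ bounds the gradient of $\log(1+|F|)$. By (2.1), heights above $s_0$ contribute at most $C((c_0\ell+1)\ell)^{1/2}$. This is at most $\ell/4$ if $c_0$ is small and $L$ is large. Hence

$$\sum_{i:\,s_i>y}\big(2^i\ell\,m(B(x,2s_i))\big)^{1/2}\ge c\,\ell.$$

So for some $i$ with $s_i>y$ we have $m(B(x,2s_i))\ge c\,4^{-i}\ell$.

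For each $i$, choose a maximal $4s_i$-separated set of real numbers $x$ satisfying this last inequality. It has at most $C4^i$ elements, since $m(\Sigma)\le C\ell$. The discs of radius $5s_i$ around these elements form the cover. □

LEMMA 3. *Under the hypothesis of Lemma 2, uniformly in $D$:*

1. *$P_D(\gamma\not\subset\overline B(0,L))\le CL^{-c}$.*

2. *For all $K,\zeta>0$ there are $n$ and $C$ such that*

$$P\big(F(\xi+k\zeta/n)\not\subset\overline B(0,L)\text{ for every }k=1,\dots,n\big)\le CL^{-K}.$$

PROOF. We may assume that $L$ is large. By Lemma 2 and (1.3), the first probability is at most $C\sum_i4^is_i^\beta\le CL^{-\beta c_0}$.

For part 2, choose $I$ and $m$ with $\beta c_02^I\ge K$ and $\beta c_0m\ge K$. The probability that a given translate of $\xi$ meets a disc of index $i>I$ is at most $CL^{-K}$. The discs of index $i\le I$ number at most some $J=J(K)$. Take $n=Jm$. If each of the $n$ translates meets one of these discs, then one disc is met by $m$ translates. This means that $\xi$ meets $m$ translates of that disc, with centers at least $\zeta/n$ apart. By (1.3), this has probability at most $Cs_0^{m\beta}\le CL^{-K}$. There are boundedly many choices of the disc and of the translates. □

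Part 1 is a version of known crossing estimates [8, 5]. Part 2, with its arbitrarily large exponent, is what allows us to handle rare events. Combining part 1 with Lemma 1, (1.2) and (1.5), we get

$$(2.2)\qquad E\sum_{z\in\Lambda_\rho}\mu(B(z,\rho))\,\mathbf 1\{\text{the middle piece of }B(z,\rho)\text{ leaves }\overline B(z,L\rho)\}\le CL^{-c}.$$

**3. The first moment estimate.** Fix a score $\Phi$. Put

$$X(z,r)=\sup\{\Phi(t,r'):|\gamma(t)-z|\le r,\ r\le r'\le2r\},$$

with $\sup\varnothing=0$. For $\delta\le1/4$, let

$$p(\delta,u)=\sup_{D\supset\mathbb D}P_D(X(0,\delta)>u),\qquad \theta(\delta)=\liminf_{u\to\infty}\frac{-\log p(\delta,u)}{u}.$$

By scaling, $\theta(\delta)$ increases as $\delta$ decreases. Its limit $\theta\in[0,\infty]$ is the *rate* of the score. The three rates are written $\theta^+,\theta^-,\theta^f$.

PROPOSITION 4. *If $\theta'<\theta$, then for all small $r$ and all $u\ge0$,*

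$$\sum_{z\in\Lambda_r}P(X(z,r)>u)\le Cr^{-d}e^{-\theta'u}.$$

PROOF. Choose $\delta$ with $\theta(\delta)>\theta'$. Apply the Markov property when the curve enters $B(z,r/\delta)$. By (S1) and (1.2), each term is at most $Cr^{2-d}p(\delta,u)$, and there are at most $Cr^{-2}$ terms. □

The converse holds along a sequence of values of $u$. It holds in every pinned domain that is not too unbalanced, and even for confined curves.

PROPOSITION 5. *Suppose that $\theta<\infty$, and let $\varepsilon,S_0\in(0,1)$. There are $r_0>0$ and an unbounded set $\mathcal U\subset(0,\infty)$ such that the following holds for $u\in\mathcal U$. In every pinned domain with $S_D(0)\ge S_0$, with probability at least $e^{-(\theta+\varepsilon)u}$, the curve stays in $\overline B(0,e^{\varepsilon u})$ and there is a pair $(t,r)$ with*

$$(3.1)\qquad |\gamma(t)|\le\tfrac14,\qquad r_0\le r\le\tfrac14,\qquad \Phi(t,r)\ge u.$$

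PROOF. Let $\delta$ be small. Since $\theta(\delta)\le\theta$, there are arbitrarily large $v$ for which some $D'\supset\mathbb D$ satisfies

$$P_{D'}(X(0,\delta)>v)\ge e^{-(\theta+\varepsilon/2)v}.$$

*Changing the domain.* Say that a curve has *type* $(v,k)$ if $\Phi(t,r)\ge v$ for some pair with $|\gamma(t)|\le k\delta$ and $\delta/k\le r\le k\delta$. Consider a conformal map whose domain contains $B(0,\varepsilon_0/4)$, with $f(0)=0$ and $|f'(0)|=1$. By (S2) and the distortion theorem, it turns type $(v,k)$, $k\le4$, into type $((1-C\delta)v,2k)$.

Let $\varpi(y)$ be the probability of type $((1-C\delta)v,4)$ for SLE in $B(0,\varepsilon_0)$, marked so that the angle of $0$ is $y$. At the time $T$ of (1.6), the remaining domain is equivalent to this disc, with $y=\alpha_T$, by a map normalized as above. The curve has not yet entered $B(0,\varepsilon_0/4)$. Also $G_{D'}(0)\le C$ and $G_D(0)\ge cS_0^\beta$. Applying (1.6) in both domains gives

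$$P_{D'}(X(0,\delta)>v)\le C\int_0^\pi\varpi(y)\sin y\,dy\le CS_0^{-\beta}P_D(\mathcal A),$$

where $\mathcal A$ is the event that the curve has type $((1-C\delta)^2v,8)$.

*Confining the curve.* Let $F$ be as in Lemma 2 and let $\zeta=S_0/100$. For $0\le b\le\zeta$, the map $f_b=F(F^{-1}+b)$ is an automorphism of $D$ that preserves $P_D$. It moves $0$ by a hyperbolic distance of at most $b/S_D(0)\le1/100$. Since $\operatorname{dist}(0,\partial D)=1$, Koebe's theorem gives $|f_b(0)|\le1/8$ and $|f_b'(0)|\asymp1$.

Put $u=(1-C\delta)^3v$. On $\mathcal A$, by (S2), every curve $f_b(\gamma)$ has a pair satisfying (3.1), with $r_0=c\delta$. Apply Lemma 3(2) with $L=e^{\varepsilon u}$ and $K=(\theta+2)/\varepsilon$. Outside an event of probability $Ce^{-(\theta+2)u}$, one of the $n$ curves $f_{k\zeta/n}(\gamma)$ stays in $\overline B(0,L)$. Each of these curves has law $P_D$. So the probability in the statement is at least

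$$\frac1n\Big(cS_0^\beta e^{-(\theta+\varepsilon/2)v}-Ce^{-(\theta+2)u}\Big).$$

This exceeds $e^{-(\theta+\varepsilon)u}$ if $\delta$ is small and $v$ is large. The values of $u$ so obtained do not depend on $D$. □

**4. The resampling estimate.**

4.1. *The main estimate.* Let $L\ge2$ and $q,S_0\in(0,1)$. Let $\mathcal E$ be a measurable set of curves contained in $\overline B(0,L)$. Assume that $P_D(\mathcal E)\ge q$ for every pinned domain with $S_D(0)\ge S_0$.

Call $z\in\Lambda_\rho$ *successful* if $\gamma$ meets $B(z,\rho)$ and the middle piece of this disc, mapped by $w\mapsto(w-z)/\rho$, belongs to $\mathcal E$.

LEMMA 6. *Let $R=\rho(L^3/q)^{1/d}$. If $R$ is small enough in terms of $\mathcal K$, then*

$$E\,\mu\{x\in\mathcal K:\text{no successful point lies within }2R\text{ of }x\}\le C(S_0^\beta+L^{-c}),$$

*where $c$ and $C$ depend only on $\kappa$ and $\mathcal K$.*

PROOF. Say that $z$ is *balanced* if $\gamma$ meets $B=B(z,\rho)$ and $S_{D_B}(z)\ge S_0$. Say that it is *confined* if $\gamma$ meets $B$ and the middle piece stays in $\overline B(z,L\rho)$. Being balanced depends only on the outer pieces, and successful points are confined.

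Tile the plane by square cells of side $R$. Color the lattice with at most $CL^2$ colors, so that points of the same color are more than $2L\rho$ apart. Let $\mathcal Z$ be the set of points of $\Lambda_\rho$ of one color in one cell, and let $N$ be the number of successful points in $\mathcal Z$.

Fix $z\in\mathcal Z$. Say that another point $w\in\mathcal Z$ is *visibly successful* if two conditions hold:

- exactly one of the outer pieces of $B(z,\rho)$ meets $B(w,\rho)$;
- the part of that piece between its first and last visits to $B(w,\rho)$ belongs, after rescaling, to $\mathcal E$.

Let $W_z$ be the event that no such $w$ exists. It depends only on the outer pieces of $B(z,\rho)$.

If $z$ is confined, then $w$ is successful exactly when it is visibly successful, because $\overline B(z,L\rho)$ and $\overline B(w,L\rho)$ are disjoint. Using Lemma 1 for the middle inequality, we obtain

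$$\begin{aligned}
q\,P(z\text{ balanced and confined},\ N=0)&\le q\,P(z\text{ balanced},\ W_z)\\
&\le P(z\text{ successful},\ W_z)\\
&=P(z\text{ is the only successful point of }\mathcal Z).
\end{aligned}$$

The last events are disjoint as $z$ ranges over $\mathcal Z$. Each of them forces $\gamma$ to come within $2R$ of the center of the cell. So their probabilities sum to at most $CR^{2-d}$. Summing over colors and cells,

$$\sum_{z\in\Lambda_\rho}P(z\text{ balanced and confined, no success in its cell})\le\frac{CL^2}{qR^d}=\frac{C}{L\rho^d}.$$

By (1.5), the discs $B(z,\rho/2)$ around these points carry expected mass at most $CL^{-1/2}$. The points that are not confined contribute at most $CL^{-c}$, by (2.2).

If $\gamma$ meets $B(z,\rho)$ but $z$ is not balanced, then (1.1) and Harnack's inequality bound the conditional mean of $\mu(B(z,\rho/2))$ by $C\rho^dS_0^\beta$. By (1.2), such points contribute at most $CS_0^\beta$ in total.

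Every other point of $\Gamma\cap\mathcal K$ lies in a disc $B(z,\rho/2)$ whose center shares a cell with a successful point. □

LEMMA 7. $\theta^f>0$.

PROOF. Suppose that $\theta^f=0$. Let $\mathcal K$ be a closed disc. Choose $S_0$ so that the term $CS_0^\beta$ in Lemma 6 is at most $E\mu(\mathcal K)/2$. Fix $a>C_1$ and a small $\varepsilon<d/(4a)$.

Apply Lemma 6 to the event of Proposition 5, with $L=1/q=e^{\varepsilon u}$ and $\rho=e^{-u/a}$. Let $u\to\infty$ in $\mathcal U$, so that $R\to0$. A successful point provides a pair with $r\asymp\rho$ and $\Phi^f(t,r)\ge a\log1/\rho$. By (1.7), the probability that a successful point exists tends to $0$. So the left-hand side in Lemma 6 tends to $E\mu(\mathcal K)$, a contradiction. □

We now pass from space to time. Given $\varepsilon$, call an open time interval $J$ *$(\rho,u)$-exceptional* if $\gamma(J)\subset\mathbb H$ and every $t\in J$ has a radius $r\in[\rho e^{-\varepsilon u},\rho]$ with $\Phi(t,r)\ge u$.

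PROPOSITION 8. *Suppose that $\theta<\infty$, and fix $\mathcal K$ and $\varepsilon>0$. There are arbitrarily large $u$ such that the following holds for every $\rho$ with*

$$\Delta:=\rho^de^{(\theta+\varepsilon)u}\le1.$$

*Outside a random set of times of expected measure at most $\varepsilon$, whenever $\gamma(t)\in\mathcal K$, the interval $[t-\Delta,t+\Delta]$ contains a $(\rho,u)$-exceptional interval of length $\rho^de^{-\varepsilon u}$.*

PROOF. Choose $S_0$ so that $CS_0^\beta\le\varepsilon/2$ in Lemma 6. Apply Proposition 5 with a parameter $\varepsilon'$ much smaller than $\varepsilon$, and let $v\in\mathcal U$ be large. Put $L=e^{\varepsilon'v}$. Let $\mathcal E$ be the event given there at level $v$, with the additional requirement that the pair satisfy $\tau(t,\varepsilon'r_0)\ge1/L$.

This requirement costs almost nothing. Fix $r_1\le\varepsilon'r_0$ so small that $\theta^f(2r_1)>0$, using Lemma 7. Cover $\overline B(0,1/4)$ by finitely many discs of radius $r_1$. The probability that some $t$ with $|\gamma(t)|\le1/4$ has $\tau(t,r_1)<1/L$ is then at most $C\exp(-cL^{1/(d-1)})$. So Lemma 6 applies with $q=\frac12e^{-(\theta+\varepsilon')v}$.

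Put $u=(1-C\varepsilon')v$, with $C$ as in (S3). By (S3), the middle piece of a successful point contains a $(\rho,u)$-exceptional interval of length $\rho^d/L\ge\rho^de^{-\varepsilon u}$. Moreover, for small $\varepsilon'$ and large $v$,

$$L(LR)^d\le2\rho^de^{(\theta+7\varepsilon')v}\le\Delta.$$

In particular $LR$ is small, uniformly in $\rho$.

Outside a set of expected $\mu$-measure $\varepsilon/2+CL^{-c}$, a point $x\in\Gamma\cap\mathcal K$ has the following three properties.

- There is a successful point $w$ within $2R$ of $x$. This is Lemma 6.
- There is $y\in\Lambda_{8R}$ with $|x-y|<4R$ such that the middle piece of $B(y,8R)$ stays in $\overline B(y,8LR)$. This is (2.2).
- We have $\mu(B(x,20LR))\le L(LR)^d$. This follows from Markov's inequality, since (1.4) gives $E\int_{\mathcal K}\mu(B(x,20LR))\,\mu(dx)\le C(LR)^d$.

The middle piece of $B(y,8R)$ contains every visit to $x$ and the whole middle piece of $B(w,\rho)$. Its duration is at most $\mu(B(x,20LR))\le\Delta$. This proves the proposition. □

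4.2. *Thin discs are not too rare.* The next proof builds a fast crossing out of short steps. Crossings of this cost were obtained for the whole-plane curve in [6]. Here we also need the rest of the curve to keep away.

LEMMA 9. $0<\theta^f\le\theta^-<\infty$.

PROOF. Since $\tau(t,r)\le\mu(B(\gamma(t),r))$, we have $\Phi^f\ge\Phi^-$, and so $\theta^f\le\theta^-$. It remains to bound $\theta^-$.

Fix $Y\ge4$ and a large integer $n$. Constants below do not depend on $n$, nor on $Y$ unless indicated. Let

$$T_j=\inf\{t:\Im\gamma(t)>Y+j/n\},\qquad x_j=\gamma(T_j),\qquad B_j=B(x_j+2\mathrm i/n,\,2/n).$$

*One step.* At time $T_j$, the vertical ray above $x_j$ separates the two sides of the remaining domain. With probability bounded below, a Brownian motion from the center of $B_j$ moves to the left of the ray. It then passes under $x_j$ and reaches the half-plane above $x_j$ on the right, without touching the ray. Such a path exits the domain through its left side. The same holds with left and right exchanged, so $S\ge c$ at the center of $B_j$.

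By (1.2), with conditional probability at least $c$, the curve visits $B_j$ above the height $Y+(j+1)/n$. By Lemmas 1 and 3(1), it leaves $B(x_j,K/n)$ between $T_j$ and its last visit to $B_j$ with probability at most $CK^{-c}$. So there are an integer $K$ and $p_0>0$ such that the event

$$A_j=\{\gamma([T_j,T_{j+1}])\subset B(x_j,K/n)\}$$

satisfies $P(A_j\mid\mathcal F_{T_j})\ge p_0$.

*Many steps.* Let $N$ be a large fixed integer. Let $\widetilde P$ have density

$$\prod_{0\le j<Nn}\frac{\mathbf 1_{A_j}}{P(A_j\mid\mathcal F_{T_j})}\le p_0^{-Nn}$$

with respect to $P$. For $K<j<Nn$, put $j'=j-K-1$. Under $\widetilde P$, the arc $\gamma([T_j,T_{j+1}])$ lies in

$$W=\{w:|w-x_{j'}|\le K(K+2)/n,\ \Im w\ge Y+(j'+1)/n\}.$$

This set is at distance at least $1/n$ from the boundary of the domain at time $T_{j'}$. By (1.1), $E[\mu(W)\mid\mathcal F_{T_{j'}}]\le Cn^{-d}$. The steps $j',\dots,j$ contribute at most $p_0^{-K-2}$ to the density, so $\widetilde E[T_{j+1}-T_j]\le Cn^{-d}$.

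Sum over $n\le j<Nn$ and use Markov's inequality. With $P$-probability at least $p_0^{Nn}/2$, all the $A_j$ occur, $x_0$ lies in a bounded set depending only on $Y$, and

$$T_{Nn}-T_n\le Cn^{1-d}.$$

*No return.* Let $x=x_{2n}$. The disc $B(x,1)$ is not visited before $T_n$. At time $T_{Nn}$, the vertical ray above the tip is a crosscut at distance at least $N-2$ from $x$. Apply Lemma 3(1) after the map $w\mapsto(N-2)/(w-x)$. If $N$ was chosen large enough, the curve returns to $B(x,1)$ with conditional probability at most $1/2$. If it does not return, then $\Phi^-(T_{2n},1)>cn$.

Since $|x-x_0|\le2K$, there is a point $z$ at height $Y+2$ with $P(X(z,1)>cn)\ge c_Yp_0^{Nn}$. As $B(z,Y)\subset\mathbb H$, scaling gives $\theta^-(1/Y)\le c^{-1}N\log(1/p_0)$. This bound does not depend on $Y$. □

**5. The proof.** We first show that the rate of a score governs both its typical and its exceptional behavior.

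PROPOSITION 10. *For each score, whatever the value of $\theta\in[0,\infty]$, almost surely*

$$\limsup_{r\to0}\frac{\Phi(t,r)}{\log\log1/r}=\frac1\theta\qquad\text{for almost every }t.$$

PROOF. It suffices to consider times with $\gamma(t)\in\mathcal K$.

*Upper bound.* Let $a>1/\theta$. Choose $\theta'<\theta$ and $n$ with $a\theta'(1-1/n)>1$. By Proposition 4 and (1.5), the discs $B(z,2^{-k})$, $z\in\Lambda_{2^{-k}}$, with $X(z,2^{-k})>a\log k$ carry expected mass at most $Ck^{-a\theta'(1-1/n)}$. This is summable in $k$, and the Borel–Cantelli lemma gives the bound.

*Lower bound.* Suppose that $\theta<\infty$. Fix an integer $T$ and $\varepsilon>0$, and take $u$ large as in Proposition 8. Define

$$M=\lceil2e^{(\theta+3\varepsilon)u}\rceil,\qquad n=\lceil uM\rceil,\qquad \rho_j^d=M^{-j}e^{-(\theta+2\varepsilon)u}\quad(1\le j\le n).$$

Call an $M$-adic interval of length $M^{-j}$ *good* if one of its $M$ children lies in a $(\rho_j,u)$-exceptional interval. At scale $\rho_j$, Proposition 8 has $\Delta=M^{-j}e^{-\varepsilon u}$, and its exceptional intervals have length at least $2M^{-j-1}$. So the times $t\le T$ with $\gamma(t)\in\mathcal K$ whose interval of generation $j$ is not good have expected measure at most $\varepsilon+2Te^{-\varepsilon u}$. Those for which this happens in more than $n/2$ generations have expected measure at most twice that.

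Choose one exceptional child in each good interval. The $M$-adic digits of a uniform time are independent and uniform. So the times in $[0,T]$ that lie in at least $n/2$ good intervals, but in none of the chosen children, have measure at most

$$T(1-1/M)^{n/2}\le Te^{-u/2}.$$

Every remaining time has a radius $r\in[\rho_ne^{-\varepsilon u},\rho_1]$ with $\Phi(t,r)\ge u$. For such $r$ and large $u$,

$$\log\log1/r\le\log(Cn\log M)\le(\theta+4\varepsilon)u.$$

Let $u\to\infty$ and apply Fatou's lemma. The times $t\le T$ with $\gamma(t)\in\mathcal K$ at which the upper limit is less than $1/(\theta+4\varepsilon)$ have expected measure at most $2\varepsilon$. Now let $\varepsilon\to0$. □

For $\gamma(t)\in\mathbb H$, put

$$\varphi(t)=\limsup_{r\to0}\frac{\Phi(t,r)}{\log1/r}.$$

PROPOSITION 11. *Suppose that $0<\theta<\infty$. Almost surely, for every $\mathcal K$,*

$$(5.1)\qquad \limsup_{r\to0}\ \sup_{\gamma(t)\in\mathcal K}\frac{\Phi(t,r)}{\log1/r}\le\frac d\theta.$$

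*Almost surely, for every nonempty open interval $I\subset(0,\infty)$ and every $a\in[0,d/\theta]$, the set $\{t\in I:\varphi(t)=a\}$ is nonempty and has Hausdorff dimension $1-a\theta/d$.*

PROOF. *Upper bounds.* By Proposition 4, the expected number of $z\in\Lambda_{2^{-k}}$ with $X(z,2^{-k})>a\log2^k$ is at most $C2^{k(d-a\theta')}$. For $a>d/\theta$, the Borel–Cantelli lemma gives (5.1). For $a\le d/\theta$, the corresponding discs at scales $k\ge k_0$ cover $\gamma(\{\varphi>a\})\cap\mathcal K$, for every $k_0$. So this set has dimension at most $d-a\theta$.

By the uniform dimension theorem, almost surely, for all rational $a\in(0,d/\theta)$,

$$(5.2)\qquad \dim_H\{\varphi>a\}\le1-a\theta/d.$$

This gives the upper bound for every level set.

*A covering property.* Let $\mathcal J(a,\zeta)$ be the family of open intervals $J$ of length less than $\zeta$ such that $\gamma(J)\subset\mathbb H$ and each $t\in J$ has a radius $r<\zeta$ with $\Phi(t,r)\ge a\log1/r$. For $J=B(t,r)$, write $J^s=B(t,r^s)$. We claim that almost surely, for all positive rationals $a,s,\zeta$ with $s<1-a\theta/d$,

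$$(5.3)\qquad \text{the intervals }J^s,\ J\in\mathcal J(a,\zeta),\text{ cover almost every time.}$$

To see this, apply Proposition 8 with $\rho=e^{-(1/a-\varepsilon)u}$. For large $u$, the exceptional intervals $J$ that it provides belong to $\mathcal J(a,\zeta)$, and

$$|J|=e^{-(d/a-(d-1)\varepsilon)u},\qquad \Delta=e^{-(d/a-\theta-(d+1)\varepsilon)u}.$$

Since $d/a-\theta>sd/a$, we have $\Delta<(|J|/2)^s$ when $\varepsilon$ is small and $u$ is large. So the uncovered times with $\gamma(t)\in\mathcal K$ lie in a set of expected measure at most $\varepsilon$. As $\varepsilon$ and $\mathcal K$ are arbitrary, (5.3) follows.

*Lower bounds.* We may take $I$ bounded. Let $0<a<d/\theta$ be real, and put $s=1-a\theta/d$. Choose rationals $a_n<a$ increasing to $a$. Use (5.3) with a rational exponent between $s$ and $1-a_n\theta/d$. It gives finitely many intervals $J\in\mathcal J(a_n,1/n)$ whose enlargements $J^s$ cover $I$ up to measure $2^{-n}$.

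Almost every point of $I$ then lies in infinitely many of these enlargements. By mass transference,

$$\mathcal H^s(I\cap\{\varphi\ge a\})=\infty.$$

By (5.2), the set $\{\varphi>a\}$ is a countable union of sets of dimension less than $s$. So the level set itself has infinite $\mathcal H^s$-measure in $I$.

If $a=d/\theta$, then (5.3) shows that the union of $\mathcal J(a_n,1/n)$ is open and dense for each $n$. By Baire's theorem, some $t\in I$ has $\varphi(t)\ge a$, and (5.1) forces equality. If $a=0$, the level set has full measure by Proposition 10. □

PROOF OF THE THEOREM. In view of Lemma 9, we may define

$$c_P=2^d(\theta^-)^{1-d},\qquad c_F=(\theta^f)^{-(d-1)/d}.$$

*The packing measure.* We follow the density method of [20]. Since $d>1$, both measures vanish on $\mathbb R$, so we work in $\mathbb H$. Proposition 10 for $\Phi^-$ says that

$$(5.4)\qquad \limsup_{r\to0}\frac{\psi(2r)}{\mu(\overline B(x,r))}=c_P\qquad\text{for }\mu\text{-almost every }x.$$

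Let $c'<c_P$ and $A\subset\mathbb H$. By (5.4) and the Vitali theorem for Radon measures [11, Theorem 2.8], $\mu$-almost all of $A$ can be covered by arbitrarily small disjoint closed discs, centered in $A\cap\Gamma$, with $\psi(2r)\ge c'\mu(\overline B(x,r))$. So $\mathcal P_0^\psi(A\cap\Gamma)$ is at least $c'$ times the outer $\mu$-measure of $A$. Applying this to each member of a countable cover gives $\mathcal P^\psi(\,\cdot\cap\Gamma)\ge c_P\,\mu$.

For the converse, (5.4) is not enough, since it ignores a $\mu$-null set. Let $c'>c_P$. Call a disc centered in $\Gamma\cap\mathcal K$ *light* if $\psi(2r)>c'\mu(\overline B(x,r))$. There is $a>1/\theta^-$ such that, for large $k$, a light disc with $r\in[2^{-k},2^{1-k}]$ forces $X(z,2^{-k})>a\log k$ at the nearest point $z\in\Lambda_{2^{-k}}$. Disjoint discs of this size have different nearest points. By Proposition 4, almost surely

$$\sum_k2^{-kd}\,\#\{z\in\Lambda_{2^{-k}}:X(z,2^{-k})>a\log k\}<\infty.$$

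So the total contribution of light discs to a packing with radii less than $\zeta$ tends to $0$ with $\zeta$, uniformly over packings. If the centers lie in a compact set $A\subset\mathcal K$, the other discs contribute at most $c'$ times the $\mu$-measure of the $\zeta$-neighborhood of $A$. Hence $\mathcal P_0^\psi(A\cap\Gamma)\le c_P\,\mu(A)$ for all compact $A\subset\mathbb H$. The same bound for $\mathcal P^\psi$ follows for open sets by exhaustion, and for Borel sets by outer regularity of $\mu$. This proves part 1.

*The level sets.* The gauge $h$ is doubling. So the upper density theorem for Hausdorff measures [4, 2.10.17–2.10.18] gives, for $\mathcal H^h$-almost every $x\in\Gamma$,

$$\limsup_{r\to0}\ \sup_{x\in U,\ \operatorname{diam}U\le r}\frac{\mathcal H^h(U\cap\Gamma)}{h(r)}=1.$$

Comparing this with (0.1) and Proposition 10 yields

$$\theta^+=c_H^{2/(2-d)}\in(0,\infty).$$

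Thus Proposition 11 applies to all three scores.

Write $\varphi^+,\varphi^-,\varphi^f$ for the three functions $\varphi$. By definition,

$$\overline\Delta(\gamma(t))=\varphi^+(t)^{1-d/2},\qquad \underline\Delta(\gamma(t))=2^{-d}\varphi^-(t)^{1-d}.$$

The function $\omega(v)=v^{1/d}(\log1/v)^{1-1/d}$ is increasing near $0$, so $V(t)=\limsup_{r\to0}r/\omega(\tau(t,r))$. Since $\omega^{-1}(r)\sim r^d(d\log1/r)^{1-d}$, this gives

$$V(t)=(\varphi^f(t)/d)^{1-1/d}.$$

Substituting these expressions in Proposition 11 proves part 2. For the first two formulas, the uniform dimension theorem converts sets of times into sets of points. □

**6. The whole-plane curve.** Holden and Yuan [6] work with the curve $\eta$ of Section 1. Besides the constant $c_1$ of its modulus of continuity, they introduce the constant $c_2$ given by

$$\limsup_{v\downarrow0}\frac{|\eta(t+v)-\eta(t)|}{v^{1/d}(\log\log1/v)^{1-1/d}}=c_2\qquad\text{almost surely, for each fixed }t.$$

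They call a time *$\lambda$-fast* if $V(t)\ge\lambda$. They conjecture that these times have dimension $1-c\lambda^{d/(d-1)}$ for some constant $c$.

COROLLARY 12. *For $0<\kappa<8$, we have $c_1=c_2=c_F$. Almost surely, the set of $\lambda$-fast times of $\eta$ has Hausdorff dimension $1-(\lambda/c_F)^{d/(d-1)}$ for every $\lambda\le c_F$, and is empty for every $\lambda>c_F$.*

PROOF. For each integer $n$, given $\eta|_{(-\infty,-n]}$, the rest of the curve is a conformal image of a chordal SLE. By transience, the image under $\eta$ of any compact time interval lies in the interior of the corresponding domain for large $n$. On that interval the time change is bi-Lipschitz, and (S2) applies in both directions. So Propositions 10 and 11 hold for $\eta$ and $\Phi^f$, with (5.1) valid on compact time intervals. This gives the statement about fast times.

Proposition 10 and Fubini's theorem give $c_2=c_F$. The bound (5.1) gives $c_1\le c_F$. The existence in every interval of a time with $V(t)=c_F$ gives $c_1\ge c_F$. □

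Some questions remain. We have expressed $c_H$, $c_P$ and $c_F$ through the rates of Section 3, but we cannot compute them. We have not shown that the lower limit defining $\theta(\delta)$ is a limit. The conjecture of [6] also covers space-filling curves, including $\kappa=8$. Our argument does not reach those cases, because Lemma 3 relies on the decay in (1.3).
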